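# Exact summation of the inspiral-to-plunge transition in binary black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The passage of a quasi-circular binary through its last stable orbit (LSO) is described by a series in fractional powers of the mass ratio $\nu$, so far treated formally and to finite order. For effective-one-body dynamics with radiation reaction, we bound its remainder at every order. Optimal truncation gives the initial data at the LSO, and hence the plunge waveform, with an error $e^{-c/\nu}$. The series can diverge, but for the Buonanno–Damour system its Borel sum is the exact orbit. At a fixed number of radial periods before the LSO, the summation converges for every mass ratio, equal masses included.

## I. Introduction

A coalescing binary stops evolving adiabatically near its LSO, where the radial restoring force vanishes. Buonanno and Damour [1] described this stage by adding a Padé-resummed flux [2] to the effective-one-body (EOB) Hamiltonian, and integrated the resulting equations numerically. For small $\nu$ they found, as did Ori and Thorne [3], the reduced equation

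$$\frac{d^2\rho}{d\tau^2}+\frac{\rho^2}{2}=-\tau. \tag{1.1}$$

It predicts a radial momentum $\propto\nu^{3/5}$ at the LSO. Its error in the radial velocity reaches 10% at $\nu\simeq0.05$ [1].

Equation (1.1) is the first Painlevé equation [4], familiar from other slow passages through a fold [5]. The relevant solution is the tritronquée one (see [6] and references therein). Corrections to (1.1) were organized by Compère and Küchler [7] into a matched expansion in $\nu^{1/5}$. Self-force theory has since carried this expansion to seventh post-leading order, joined it to the plunge, and included the spin of the primary [8–10].

These constructions are formal. To our knowledge, none bounds the remainder or says whether further orders approach the true motion. The question matters because $\nu^{1/5}$ is seldom small.

We answer it for the system of Ref. [1] and for a class of analytic models containing it. There are three results.

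1. The remainder after $N$ terms of the series in $\lambda=\nu^{2/5}$ is at most $C\Lambda^N\Gamma(1+2N/5)\lambda^N$. Optimal truncation therefore replaces power-law accuracy by an error $e^{-c/\nu}$, which persists down to the light ring.
2. This factorial growth cannot be lowered within the class.
3. Under a geometric condition, the series is Borel summable to the exact orbit. We verify the condition for the Hamiltonian and flux of Ref. [1], for all $\nu\le1/4$.

At the LSO itself, the summation is proved for sufficiently small $\nu$. At a fixed radial phase before the LSO, it is proved with no restriction on $\nu$.

The closest mathematical work is that of Fruchard and Schäfke [11], who obtain factorial bounds at turning points of scalar first-order equations. Borel summability is known for expansions of adiabatic type away from turning points [12], and for Painlevé I itself [13]. Here the expansion is taken at the turning point, and the whole Painlevé transcendent is only its first term. We use two classical ideas: integration along complex paths of decay [14], and the Ramis–Sibuya principle that exponentially small differences imply factorial bounds [15].

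## II. The evolution system

We use the reduced variables of Ref. [1], with $p=p_r$, $j=p_\varphi$ and $w=p^2/2$:

$$\dot r=mp,\qquad \dot p=-H_r+\epsilon pf,\qquad \frac{dj}{dt}=-\epsilon\mathcal F,\qquad \dot\varphi=\omega=H_j. \tag{2.1}$$

Here $H,\mathcal F,f$ are functions of $(r,w,j)$, and $m=H_w$. The physical value of $\epsilon$ is $\nu$. We expand in $\epsilon$ and keep the $\nu$-dependence of $H,\mathcal F,f$ exact.

With $u=1/r$, the Buonanno–Damour (BD) system is

$$H=\frac{h-1}{\nu},\qquad h^2=1+2\nu(H_{\rm eff}-1),\qquad H_{\rm eff}^2=A(1+j^2u^2)+\frac{2wA^2}{D},$$

$$A=1-2u+2\nu u^3,\qquad D=1-6\nu u^2,\qquad \mathcal F=\frac{32}{5}v^7\hat F(v),\qquad v=\omega^{1/3}. \tag{2.2}$$

The Padé factor $\hat F$ is recalled in Sec. VI. The two radial forces considered in Ref. [1] are $f=0$ and $f=-m\mathcal F/(r^2\omega)$. Both are covered below.

Put $U=-H_r/m$, $S=\mathcal F/m$ and $T=f/m$. With $r$ as independent variable,

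$$w'=U+\epsilon pT,\qquad j'=-\epsilon S/p. \tag{2.3}$$

Circular orbits obey $U(r,0,j_0(r))=0$. A subscript $0$ denotes values on them, a star denotes values at the LSO, and $b=(U_j)_0$. We make two assumptions.

**(A) A nondegenerate LSO.** The functions $H,\mathcal F,f$ are real-analytic near the circular orbits with $r\ge r_*$, and $m,\mathcal F,b$ are positive on them. Also $j_0'>0$ for $r>r_*$, $j_0'(r_*)=0$ and $j_2\equiv j_0''(r_*)>0$.

**(B) A Newtonian limit.** Let $\varpi=rw$ and $\ell=j/\sqrt r$. The three functions are holomorphic for large $r$ in a sector about the positive axis, with $(\varpi,\ell)$ in a fixed neighbourhood of $(0,1)$. As $r\to\infty$ there, $j_0/\sqrt r\to1$ and, uniformly,

$$rH\to\varpi+\tfrac12\ell^2-1,\qquad r^{7/2}\mathcal F\to\mathcal F_\infty(\varpi,\ell),\qquad r^4f\to f_\infty(\varpi,\ell).$$

At $(0,1)$ we require $\mathcal F_\infty>0$, $\partial_\ell\mathcal F_\infty\ge0$ and $f_\infty\le0$.

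The BD system satisfies (B) in any sector, with $\mathcal F_\infty=\frac{32}{5}\ell^{7/3}$. Assumption (A) is checked in Sec. VI.

The adiabatic radial momentum is $p_0=-\epsilon S_0/j_0'$, and the radial frequency is $\omega_r=m_0\sqrt{bj_0'}$. The radial phase that the adiabatic orbit has still to accumulate before the LSO is therefore

$$z=\frac{\zeta(r)}{\epsilon},\qquad \zeta(r)=\int_{r_*}^r\frac{\omega_rj_0'}{\mathcal F_0}\,dr. \tag{2.4}$$

Since $\zeta\propto(r-r_*)^{5/2}$ near $r_*$, the variable $x=(5\zeta/2)^{2/5}$ is an analytic radial coordinate across the LSO.

We call an angle $\alpha$ *admissible* if the following hold on $|\arg\zeta|\le\alpha$, $\zeta\neq0$:

- The inverse function $r(\zeta)$ continues holomorphically. So do $j_0$ and, near the circular orbits, $H,\mathcal F,f$.
- None of $r,m_0,\mathcal F_0,b,j_0'$ vanishes.
- As $\zeta\to\infty$, $r\to\infty$ within a proper subsector of the sector in (B).

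Small angles are always admissible, because $dx/dr>0$ on $r\ge r_*$ and $dx/dr$ tends to a positive constant in a sector at infinity.

Below, $c$ and $C$ are positive constants that may change from line to line. For the BD system all bounds hold uniformly on the compact range $0\le\nu\le1/4$, so we may set $\epsilon=\nu$ at the end.

## III. The quasi-circular orbit

### A. Exact equations for the departure from adiabaticity

Let $\sigma=1/z$, $\chi=\zeta\,dr/d\zeta$ and $\gamma=\chi j_0'$. Define $Y=(a,y)$ by

$$p=p_0(1+a),\qquad j=j_0+\sigma\gamma y. \tag{3.1}$$

Equation (2.4) gives $p_0^2=\sigma^2b\gamma\chi$ and $dr/dz=\sigma\chi$. Substitution in (2.3) yields, with no approximation,

$$\frac{da}{dz}=\frac{U}{\sigma b\gamma(1+a)}-\sigma\Big[\kappa_a(1+a)+\frac{\gamma T}{S_0}\Big],\qquad
\frac{dy}{dz}=\frac{S}{S_0(1+a)}-1-\sigma\kappa_yy, \tag{3.2}$$

where $\kappa_a=d\ln p_0/d\ln\zeta$ and $\kappa_y=d\ln(\gamma/\zeta)/d\ln\zeta$.

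The ratios $U/(\sigma b\gamma)$ and $S/S_0$ are holomorphic in $r,\sigma\gamma,\sigma\chi,Y$. At $\sigma=0$ they equal $y$ and $1$. Hence

$$\frac{dY}{dz}=\frac{JY}{1+a}+\sigma R(x,\sigma,Y),\qquad J(a,y)=(y,-a). \tag{3.3}$$

For small $\sigma$ and $Y$, *the function $R$ is holomorphic and bounded on a disc $|x|\le x_0$ and on the whole admissible sector $|\arg x|\le2\alpha/5$*. By compactness, only the two ends need checking.

Near the LSO, $\chi$ and $\gamma$ are holomorphic in $x$, with zeros of orders one and two. Thus $\kappa_a$, $\kappa_y$ and $R$ are holomorphic, and

$$R|_{x=0}=\big(\tfrac25(1+a),\ \tfrac15y\big). \tag{3.4}$$

At infinity, (B) and Cauchy's estimates give

$$\chi/r\to\tfrac25,\qquad \gamma/\sqrt r\to\tfrac15,\qquad br^{5/2}\to2,\qquad \kappa_a\to-\tfrac65,\qquad\kappa_y\to-\tfrac45 .$$

Moreover $r^2U\to\ell^2-1$, $\ell\to1+\sigma y/5$ and $\varpi=O(\sigma^2)$. So $R$ has a finite limit. At $\sigma=0$ this limit is

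$$R_a=\frac65(1+a)-\frac{f_\infty}{5\mathcal F_\infty}+\frac{y^2}{10(1+a)},\qquad R_y=\frac45y+\frac{y\,\partial_\ell\ln\mathcal F_\infty}{5(1+a)}. \tag{3.5}$$

The parameter $\epsilon$ enters (3.3) only through

$$x=\lambda\rho,\qquad \lambda=\epsilon^{2/5},\qquad \rho=(5z/2)^{2/5}.$$

Estimates that use only the bound on $R$ therefore do not require $\epsilon$ to be small.

### B. Solutions in complex cones

Choose $\theta_\pm>0$ with $\theta_++\theta_-<\pi$, and let $\mathcal C$ be the cone $-\theta_-\le\arg(z-K)\le\theta_+$. Let $\mathcal T_L$ be the triangle with vertices $K$ and $z_\pm=K+Le^{\pm i\theta_\pm}$. We allow $L=\infty$, meaning $\mathcal C$ itself.

In terms of $V_\pm=a\pm iy$, Eq. (3.3) reads

$$\frac{dV_\pm}{dz}=\mp iV_\pm+N_\pm,\qquad N=O(|\sigma|+|Y|^2),\qquad \partial_YN=O(|\sigma|+|Y|).$$

Consider the integral equations

$$V_\pm(z)=-\int_z^{z_\pm}e^{\pm i(z'-z)}N_\pm(z')\,dz'. \tag{3.6}$$

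The paths are straight segments, or rays of direction $\pm\theta_\pm$ if $L=\infty$. On them the kernels are bounded by $e^{-2c|z'-z|}$, with $c$ depending only on $\theta_\pm$.

Work with holomorphic functions in the ball $|zV_\pm|\le C_0$. There $|N|\le C(1+C_0^2/K)/|z'|$, and $1/|z'|\le(1+|z'-z|)/|z|$. Choose $C_0$ large and then $K$ large. The right side of (3.6) then preserves the ball and has Lipschitz constant $O(1/K)$. It has a unique fixed point, holomorphic in $\lambda$. Neither $K$ nor $C_0$ depends on $L$ or $\lambda$.

We also need a comparison estimate. The difference $\Delta$ of any two solutions of (3.3) in this ball obeys (3.6) with $N$ replaced by $N-\tilde N$, plus the boundary terms $e^{\pm i(z_\pm-z)}\Delta_\pm(z_\pm)$. In the norm $\sup e^{-c|z-K|}|\Delta|$, the integral term is still a contraction. By the triangle inequality, the boundary terms have norm at most $Ce^{-cL}\max|\Delta(z_\pm)|$. Therefore

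$$|\Delta(z)|\le Ce^{c(|z-K|-L)}\max|\Delta(z_\pm)|. \tag{3.7}$$

The same estimate holds for solutions of the linearized equation. Letting $L\to\infty$ shows that it has no nonzero solution of polynomial growth in $\mathcal C$.

Unless stated otherwise, we take $\theta_\pm=\beta$, with $\beta<\alpha$ small. The construction gives two kinds of solution:

- The *global solution* $Y(z,\lambda)$ is defined on $\mathcal C$. It is holomorphic and bounded for $|\arg\lambda|<\frac25(\alpha-\beta)$, with $|\lambda|$ arbitrary.
- The *local solutions* $Y^L(z,\lambda)$ are defined on $\mathcal T_L$, $L\ge1$. They are holomorphic in the full disc $|\lambda|\le\lambda_L\equiv c_0L^{-2/5}$, where $c_0$ is chosen so that $|x|\le x_0$.

We write $Y_0$ for the solution on $\mathcal C$ with $\lambda=0$.

### C. Uniqueness

For $\epsilon>0$ the global solution is real on the real axis, by conjugation symmetry. It is the only orbit on which $Y\to0$ as $r\to\infty$, that is, the only one whose free radial oscillation becomes negligible compared with its drift.

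To see this, note that Cauchy's estimate gives $dY/dz=O(\sigma^2)$ for real $z\to\infty$. Equation (3.3) then gives $a=O(\sigma^2)$ and $y=-\sigma R_a(x,0,0)+O(\sigma^2)$. Let $\tilde Y\to0$ be another real solution. By (3.5), $\Delta=\tilde Y-Y$ satisfies

$$\frac{d\Delta}{dz}=\frac{J\Delta}{1+\tilde a}+\sigma\big[M+o(1)\big]\Delta,\qquad M=\frac15\,{\rm diag}\Big(12-\frac{f_\infty}{\mathcal F_\infty},\ 4+\partial_\ell\ln\mathcal F_\infty\Big).$$

The matrix $J$ is antisymmetric and $M$ is positive, so $|\Delta|$ is nondecreasing for large $z$. Since $\Delta\to0$, it vanishes. We call this solution *the quasi-circular orbit*.

## IV. The transition to all orders

### A. Recovering the ρ-equation

We now let $\rho=x/\lambda$ take either sign, and put

$$p=-\lambda^{3/2}p_1q,\qquad j=j_*-\lambda^2j_1\tau, \tag{4.1}$$

$$r_1=\frac{dr}{dx}\Big|_{x=0}=\Big(\frac{S_*^2}{b_*j_2^3}\Big)^{1/5},\qquad p_1=\frac{S_*}{j_2r_1},\qquad j_1=j_2r_1^2 .$$

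Since $U=-\lambda^2b_*j_1(\tau+\rho^2/2)+O(\lambda^3)$, Eqs. (2.3) become

$$q\frac{dq}{d\rho}=\frac{dr}{dx}\,\frac{U-\lambda^4p_1qT}{\lambda^2p_1^2}=-\tau-\frac{\rho^2}{2}+O(\lambda),$$

$$\frac{d\tau}{d\rho}=-\frac{dr}{dx}\,\frac{S}{r_1S_*q}=-\frac1q+O(\lambda). \tag{4.2}$$

This system is holomorphic at $\lambda=0$ wherever $q\ne0$. For $\rho>0$, so is the invertible change of variables

$$q=\frac{\lambda S_0(1+a)}{p_1j_0'}=\frac{1+a}{\rho}+O(\lambda),\qquad \tau=\frac{j_*-j_0-\sigma\gamma y}{\lambda^2j_1}=-\frac{\rho^2}2-\frac{y}{\sqrt\rho}+O(\lambda). \tag{4.3}$$

At $\lambda=0$ we recover (1.1), with $q=-d\rho/d\tau$.

We must check that $q$ never vanishes on the solution issuing from $Y_0$. [Monotonicity of the tritronquée solution is known [16]; we give a short proof.] Let $\varsigma=dq/d\tau=\tau+\rho^2/2$. Then $\varsigma_{\tau\tau}+\rho\varsigma=q^2$, so

$$E=\tfrac12\varsigma_\tau^2+\tfrac12\rho\varsigma^2-q^2\varsigma\qquad\text{obeys}\qquad E_\tau=-\tfrac52q\varsigma^2 .$$

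As $\tau\to-\infty$ we have $y\sim-2\sigma/5$ and $\varsigma_\tau=-a$. Hence $q$ and $\varsigma$ start positive and $E$ starts from zero. While $\varsigma>0$, we have $q>0$ and $E$ decreases strictly. A first zero of $\varsigma$ would give $E\ge0$, which is impossible.

Thus $q$ is positive and increasing, and $\rho$ decreases through all real values. Also $\tau=\varsigma>0$ when $\rho=0$.

The leading solution therefore crosses each section $\rho={\rm const}$ transversally, including the $r$-LSO at $\rho=0$. The same holds for the $j$-LSO at $\tau=0$. It also holds for the $\omega$-LSO, defined by $\omega=\omega_*$, because $(\omega-\omega_*)/\lambda=-m_*b_*r_1\rho+O(\lambda)$.

A *transition datum* $g(\lambda)$ will mean any of the following:

- the value of $\rho$, $q$ or $\tau$ on one of these sections;
- $\lambda^{1/2}$ times the time or orbital phase elapsed between two of them;
- a component of $Y$ at a fixed $z\ge K$.

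Note that $\lambda^{1/2}dt/d\rho=-(dr/dx)/(mp_1q)$ is holomorphic. By analytic dependence on initial data and the implicit function theorem, every datum has the form

$$g(\lambda)=\Phi\big(Y(K,\lambda),\lambda\big), \tag{4.4}$$

with $\Phi$ holomorphic near $(Y_0(K),0)$.

### B. The remainder at every order

**Result 1.** *Assume (A) and (B). Every transition datum of the quasi-circular orbit has an expansion such that, for all $N$,*

$$\Big|g(\lambda)-\sum_{n<N}g_n\lambda^n\Big|\le C\Lambda^N\,\Gamma\Big(1+\frac{2N}{5}\Big)|\lambda|^N. \tag{4.5}$$

*This holds for small $|\lambda|$ in $|\arg\lambda|<\frac25(\alpha-\beta)$, with $C$ and $\Lambda$ independent of $N$. For $\epsilon>0$ and $N=\lfloor\frac52\Lambda^{-5/2}/\epsilon\rfloor$, the error is $O(e^{-c/\epsilon})$.*

*Proof.* Set $g^L(\lambda)=\Phi(Y^L(K,\lambda),\lambda)$. This is defined on $|\lambda|\le\lambda_L$ for all integers $L\ge L_0$. Indeed, by (3.7), $Y^L(K,\lambda)$ lies within $Ce^{-cL_1}$ of $Y^{L_1}(K,\lambda)$ for $L\ge L_1$. As $\lambda\to0$, the latter tends to $Y_0(K)+O(e^{-cL_1})$.

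Let $d^{L_0}=g^{L_0}$ and $d^L=g^L-g^{L-1}$. On $|\lambda|\le\lambda_L$, Eq. (3.7) gives

$$|d^L|\le Ce^{-cL},\qquad |g-g^L|\le Ce^{-cL},$$

the second bound holding within the sector. The Taylor coefficients of $d^L$ obey $|d^L_n|\le Ce^{-cL}\lambda_L^{-n}$. We may therefore define $g_n=\sum_Ld^L_n$.

Given $\lambda$, let $\bar L$ be the largest integer with $2|\lambda|\le\lambda_{\bar L}$. The remainder in (4.5) equals

$$(g-g^{\bar L})+\sum_{L\le\bar L}\sum_{n\ge N}d^L_n\lambda^n-\sum_{L>\bar L}\sum_{n<N}d^L_n\lambda^n .$$

By comparison with a geometric series, each inner sum is at most $Ce^{-cL}(2|\lambda|/\lambda_L)^N$. The first term obeys the same bound with $L=\bar L+1$. The total is at most

$$C\Big(\frac{2|\lambda|}{c_0}\Big)^N\sum_Le^{-cL}L^{2N/5},$$

which gives (4.5). Stirling's formula gives the last assertion. ∎

If $H,\mathcal F,f$ are analytic in $\nu$, so are the local solutions. One may then set $\epsilon=\nu$ in $g^L$ before expanding. For real $\nu$, the same proof bounds the fully expanded series in $\nu^{1/5}$, with $\Gamma(1+N/5)$ in place of $\Gamma(1+2N/5)$.

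### C. The coefficients

Apply the same construction to $Y(z,\lambda)$, starting the sum at $L$ of order $|z|$. Equation (3.7) gives $|Y_n(z)|\le C_n|z|^{2n/5}$ on $\mathcal C$. Each $Y_n$ is a limit of Taylor coefficients of solutions of (3.3). For $n\ge1$ it therefore satisfies the formal perturbation equation

$$\frac{dY_n}{dz}=\mathcal A(z)Y_n+\mathcal S_n. \tag{4.6}$$

Here $\mathcal A$ is the linearization about $Y_0$. The source $\mathcal S_n$ involves only $Y_0,\dots,Y_{n-1}$ and finitely many derivatives of $H,\mathcal F,f$ at the LSO.

By Sec. III B, $Y_n$ is the only solution of (4.6) with polynomial growth. This condition removes the free oscillations $e^{\pm iz}$, which grow off the real axis. The series in (4.5) is thus the usual transition expansion matched to a non-oscillating inspiral, written in the coordinate $x$.

The coefficients are given by quadratures. At $\lambda=0$ we may also use the cone $\theta_+=2\pi/3$, $\theta_-=\pi/4$, and we take $K$ large enough for it. Repeating the Cauchy estimate of Sec. III C gives an asymptotic series for $Y_0$ in $1/z$ inside that cone. With (3.4),

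$$\mathcal A=J+z^{-1}{\rm diag}(\tfrac45,\tfrac15)+O(z^{-2}).$$

By the theory of irregular singular points [14], the adjoint equation $d\psi/dz=-\mathcal A^{\rm T}\psi$ has a solution

$$\psi=z^{-1/2}e^{iz}\big[(1,i)+O(1/z)\big],\qquad 0\le\arg z\le\pi/2 .$$

Integrating $d(\psi\cdot Y_n)/dz=\psi\cdot\mathcal S_n$ gives

$$\psi(z)\cdot Y_n(z)=-\int_z^{z+\infty e^{i\beta}}\psi\cdot\mathcal S_n\,dz'. \tag{4.7}$$

For real $z$, the real and imaginary parts of this equation determine $Y_n$.

### D. Factorial growth does occur

**Result 2.** *Any model satisfying (A) and (B) can be changed by an arbitrarily small analytic term in $f$ so that, for all large $n$,*

$$|Y_n(K)|\ge c^n\,\Gamma(1+2n/5).$$

*The series for $(q,\tau)$ at the $r$-LSO then diverges for every $\epsilon\neq0$.*

*Proof.* We choose signs one at a time, in the manner of Siegel's divergence arguments [17]. Add to $f$ the term

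$$\delta\,r^{-5}\sum_{n\ge2}s_n\vartheta^n(1-r_*/r)^{n-2},\qquad s_n=\pm1 .$$

For small $\vartheta$ it converges on the domains used above. It preserves (A), (B) and admissibility, and leaves $\zeta$, $p_0$ and $\gamma$ unchanged. One value of $K$ serves for all small $\delta$ and all signs.

Since $\gamma\propto x^2$ near the LSO, the $n$th term first enters (3.2) at order $\lambda^n$. Hence

$$Y_n=s_nk_nG_n+(\text{terms involving only }s_2,\dots,s_{n-1}),\qquad |k_n|\ge\delta c^n .$$

Here $G_n$ is the polynomially bounded solution of (4.6) with source $(z^{2n/5-1},0)$. Choose $s_n$ inductively so that $|Y_n(K)|\ge|k_nG_n(K)|$.

Apply (4.7) to $G_n$ and rotate the ray to the vertical. With $\mu=2n/5-1/2$,

$$-\psi(K)\cdot G_n(K)=\int_K^{K+i\infty}z^{\mu-1}e^{iz}\big[1+O(1/z)\big]dz=i^\mu\Gamma(\mu)+O\big(\Gamma(\mu-1)+K^\mu\big).$$

This proves the lower bound. The map from $Y(K)$ to $(q,\tau)$ at $\rho=0$ has an inverse that is jointly holomorphic in its arguments and in $\lambda$. The series for $(q,\tau)$ therefore cannot converge. ∎

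## V. Summing the series

To go beyond exponential accuracy we must in general resum. Define the Borel transform

$$B(s)=\sum_{n\ge0}\frac{g_ns^n}{\Gamma(1+2n/5)}. \tag{5.1}$$

We use Watson's theorem in the following form [15]. Suppose $g$ is holomorphic and obeys (4.5) for small $|\lambda|$ in a sector $|\arg\lambda|<\theta$ with $\theta>\pi/5$. Then (5.1) converges near $s=0$. It continues along the positive axis, with growth at most $Ce^{Cs^{5/2}}$. For small $\lambda>0$,

$$g(\lambda)=\int_0^\infty e^{-t}B(\lambda t^{2/5})\,dt. \tag{5.2}$$

The continuation is given by

$$B(s)=\frac1{2\pi i}\int e^t\,g(st^{-2/5})\,\frac{dt}{t}. \tag{5.3}$$

The contour consists of two rays with $|\arg t|$ slightly above $\pi/2$, joined by an arc large enough for the integrand to be defined.

**Result 3.** *Assume (A), (B), and that some $\alpha>\pi/2$ is admissible.*

*(a) Each transition datum, in particular each datum at the LSO, is given exactly by (5.2) for $\epsilon$ below some $\epsilon_0>0$.*

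*(b) For $g=Y(z,\lambda)$ at any fixed $z\ge K$, Eq. (5.2) holds for every $\epsilon>0$.*

*Proof.* Take $\beta<\alpha-\pi/2$. Result 1 then supplies the hypothesis of Watson's theorem, which proves (a).

In case (b), $g$ is bounded in the sector for all $|\lambda|$. We may use an arc of radius one in (5.3), whatever the value of $|s|$. Hence $B$ is holomorphic and bounded in some sector $|\arg s|<2\eta$. Both sides of (5.2) are then analytic on $\lambda>0$. They agree for small $\lambda$, and therefore for all $\lambda>0$. ∎

A standard conformal map turns (b) into a convergent series. Let $s_0$ be smaller than the radius of convergence of (5.1). The sector $|\arg(s+s_0)|<\eta$ lies in the union of $|s|\le s_0$ and $|\arg s|<2\eta$, so $B$ is bounded on it. It is mapped onto the unit disc by

$$W(s)=\frac{(1+s/s_0)^{\pi/2\eta}-1}{(1+s/s_0)^{\pi/2\eta}+1}.$$

Thus $B=\sum B_nW^n$ with bounded $B_n$. Since $1/(1-W)$ grows polynomially on $s>0$, dominated convergence gives

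$$Y(z,\lambda)=\sum_{n\ge0}B_n(z)\int_0^\infty e^{-t}\,W(\lambda t^{2/5})^n\,dt\qquad\text{for all }\lambda>0. \tag{5.4}$$

Each $B_n$ is a linear combination of $Y_0,\dots,Y_n$.

By continuous dependence on initial data, the orbits through the partial sums of (5.4) converge to the quasi-circular orbit on every compact interval of its existence. The transition coefficients thus determine the whole orbit at any mass ratio.

## VI. The Buonanno–Damour system for all mass ratios

We now show that $\alpha=1.6$ is admissible for (2.2) throughout $0\le\nu\le1/4$.

### A. Reduction to a bound on one argument

Put

$$n=1-3u+5\nu u^3,\qquad k=1-3\nu u^2,\qquad \Pi=1-6u+3\nu u^2+20\nu u^3-30\nu^2u^5 .$$

On circular orbits [1],

$$j_0^2=\frac{k}{un},\quad H_{\rm eff}^2=\frac{A^2}{n},\quad \omega^2=\frac{u^3k}{h^2},\quad \omega_r^2=\frac{u^3\Pi}{Dh^2},\quad j_0'=\frac{u^{1/2}\Pi}{2k^{1/2}n^{3/2}},\quad m_0=\frac{A^2}{DhH_{\rm eff}}. \tag{6.1}$$

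Since $\Pi(1/6)\ge0>\Pi(0.175)$, the LSO lies in $1/6\le u_*<0.175$. Write $\Pi=(1-u/u_*)Q(u)$. Then (2.4) becomes

$$\frac{d\zeta}{dr}=\frac5{64}(r-r_*)^{3/2}\,\Xi,\qquad \Xi=\frac{Q^{3/2}h^{4/3}}{n^{3/2}D^{1/2}k^{5/3}\hat F}. \tag{6.2}$$

We shall prove that on the wedge $|\arg(r-r_*)|\le\theta_0\equiv2\pi/5$, each factor of $\Xi$ is holomorphic and nonzero, and

$$|\arg\Xi|\le1.53<\pi/2. \tag{6.3}$$

This is sufficient. Integrating (6.2) along rays from $r_*$ shows that $|\zeta|$ is comparable to $|r-r_*|^{5/2}$, and that

$$\big|\arg\zeta-\tfrac52\arg(r-r_*)\big|\le1.53 .$$

On the edges of the wedge, therefore, $|\arg\zeta|\ge\pi-1.53>1.61$. When $r(\zeta)$ is continued along a path in $|\arg\zeta|<1.61$, it cannot reach an edge, the vertex, infinity or a zero of $d\zeta/dr$. By the monodromy theorem it is holomorphic on that sector.

The remaining conditions, and (A), follow from (6.1) and the bounds below. In particular, $\Pi$ cancels in $b=\omega_r^2/(m_0^2j_0')$.

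### B. The conservative factors

Let $\phi=|\arg u|$. In the wedge, the sine rule gives $|u|\le u_*\sin(\theta_0-\phi)/\sin\theta_0$. Hence

$$|u|\le0.175,\qquad |{\rm Im}\,u|\le\frac{u_*}2\tan\frac{\theta_0}2\le0.064,\qquad |{\rm Im}\sqrt u|^2\le\frac{u_*(\theta_0-\phi)\phi^2}{4\sin\theta_0}\le(0.1163)^2 .$$

*The factor $n$.* Write $1-3u=(r-3)/r$ and maximize along rays from $r_*$. This gives

$$\tan|\arg(1-3u)|\le\frac{3\sin\theta_0}{2\sqrt{r_*(r_*-3)}+(2r_*-3)\cos\theta_0}\le0.273 .$$

The ratio $n/(1-3u)$ is within $0.0142$ of one. So $|\arg n|\le0.282$ and $|n|\ge0.468$.

*The factor $Q$.* The quantity $Q/u_*$ is the mean of $-d\Pi/du$ on the segment from $u_*$ to $u$. On $|u|\le0.175$ we have ${\rm Re}(-d\Pi/du)\ge5.26$ and $|d^2\Pi/du^2|\le7$. Therefore $|\arg Q|\le3.5\times0.064/5.26\le0.043$.

*The factors $k$, $D$ and $h$.* Directly, $|\ln k|\le0.024$, $|\ln D|\le0.048$ and $|A-1|<0.36$. Next,

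$$A^2-n=-u(1-4u)-\nu u^3-8\nu u^4+4\nu^2u^6 .$$

We have $|1-4u|\le|1-3u|$ because ${\rm Re}\,r>7/2$. Hence $|H_{\rm eff}^2-1|\le0.185$, $|h^2-1|\le0.0487$ and $|\ln h|\le0.025$.

Together these factors contribute less than $0.59$ to $|\arg\Xi|$. They also give $|\ln(v/\sqrt u)|\le0.0124$. With $v=v_1+iv_2$, it follows that

$$0\le v_1\le0.424,\qquad |v_2|\le0.122. \tag{6.4}$$

### C. The Padé flux

The flux of Refs. [1,2] is

$$\hat F=\frac{P(v)}{(1-\xi v)Z(v)},\qquad P=1+P_1v+P_2v^2,\qquad Z=1+Z_1v+Z_2v^2+Z_3v^3 .$$

Its coefficients are fixed by $\hat F=1+F_2v^2+4\pi v^3+F_4v^4+F_5v^5+O(v^6)$, with

$$\xi^2=\frac{3-\frac{35}{12}\nu}{1+\nu/3},\qquad F_2=-\tfrac{1247}{336}-\tfrac{35}{12}\nu,$$

$$F_4=-\tfrac{44711}{9072}+\tfrac{9271}{504}\nu+\tfrac{65}{18}\nu^2,\qquad F_5=-\big(\tfrac{8191}{672}+\tfrac{535}{24}\nu\big)\pi .$$

In terms of the $e_i$ defined in the table below, the matching conditions give

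$$Z_1=\frac{e_2e_3+4\pi e_1}{e_2e_4-16\pi^2},\qquad Z_2=\frac{e_1+4\pi Z_1}{e_2},\qquad P_1=Z_1-\xi,$$

$$Z_3=\xi Z_2-F_2P_1-4\pi,\qquad P_2=F_2+\frac{e_1+(4\pi-\xi e_2)Z_1}{e_2}. \tag{6.5}$$

To bound these for all $\nu$, we compare each quantity with its linear interpolant in $s=4\nu\in[0,1]$. A product of two linear functions differs from its interpolant by at most a quarter of the product of their slopes. For $\xi$, the difference between $\xi^2$ and the squared interpolant of $\xi$ is $s(1-s)[0.0807\ldots-47/(624+52s)]$. These facts give the following bounds, with end values rounded.

| Quantity | $\nu=0$ | $\nu=1/4$ | Deviation at most |
|---|---|---|---|
| $\xi^2$ | 3 | 2.0962 | 0.019 |
| $\xi$ | 1.7321 | 1.4478 | 0.001 |
| $F_2$ | −3.7113 | −4.4405 | 0 |
| $F_4$ | −4.9285 | −0.1041 | 0.057 |
| $e_1=F_4-\xi^2F_2$ | 6.205 | 9.204 | 0.31 |
| $e_2=\xi^2-F_2$ | 6.711 | 6.537 | 0.02 |
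| $e_3=F_5-\xi F_4-4\pi F_2+\xi F_2^2$ | 40.738 | 28.698 | 1.13 |
| $e_4=F_2^2-F_4+4\pi\xi$ | 40.468 | 38.016 | 0.21 |
| $e_2e_3+4\pi e_1$ | 351.39 | 303.25 | 13 |
| $e_2e_4-16\pi^2$ | 113.68 | 90.58 | 2.4 |
| $4\pi-\xi e_2$ | 0.942 | 3.103 | 0.06 |

Inserting these linear bounds in (6.5), we obtain in turn

$$2.9\le Z_1\le3.6,\quad 6.2\le Z_2\le8.5,\quad 1.16\le P_1\le2.16,\quad 0\le Z_3\le12,\quad -2.6\le P_2\le0 .$$

On the region (6.4) it follows that

$${\rm Re}\,Z\ge0.87+2.3v_1+6.2v_1^2,\qquad |{\rm Im}\,Z|\le0.44+2.1v_1+4.4v_1^2\le0.8\,{\rm Re}\,Z .$$

Likewise, $1-\xi v$ has positive real part and $\tan|\arg(1-\xi v)|\le0.8$. These two arguments have opposite signs, because ${\rm Im}\,Z$ has the sign of $v_2$. The denominator of $\hat F$ therefore has argument at most $\arctan0.8<0.675$ in modulus.

For the numerator, ${\rm Re}\,P\ge1+1.1v_1-2.6v_1^2\ge0.99$ and $|{\rm Im}\,P|\le2.2\times0.122$. So $|\arg P|\le0.265$.

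Thus $|\arg\hat F|\le0.94$, and (6.3) follows. Results 1 and 3 apply to the BD system. In particular, (5.4) converges to its exact quasi-circular orbit at $\epsilon=\nu$ for every $0<\nu\le1/4$.

## VII. Initial data and the plunge waveform

At the $\omega$-LSO, where Ref. [1] gives its initial data, we now have

$$p=-p_1\epsilon^{3/5}\sum_{n\ge0}q_n\epsilon^{2n/5},\qquad j=j_*-j_1\epsilon^{4/5}\sum_{n\ge0}\tau_n\epsilon^{2n/5},\qquad x=\epsilon^{2/5}\sum_{n\ge1}\rho_n\epsilon^{2n/5}. \tag{7.1}$$

The leading terms of $p$ and $j$ are the scaling laws of Ref. [1]. For small $\epsilon$, the sums are exact when read as in (5.2), and have errors $O(e^{-c/\epsilon})$ when optimally truncated.

The plunge does not destroy this accuracy. Suppose that the conservative orbit with $H=H_*$ and $j=j_*$ falls to a radius $r_{\rm end}$ without a turning point. Suppose also that it stays where the system is analytic and $m>0$. For the BD system at small $\nu$, this holds down to the light ring. Indeed, at $\nu=0$ that orbit has $0<v<0.52<1/\xi$, where the flux is regular.

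We first bound the duration of the plunge. Let $X=r_*-r$. By Sec. IV A, $w\ge c\lambda^3$ and $j_*-j\ge c\lambda^2$ at $X=0$, and $j$ keeps decreasing. While $X$, $w$ and $j_*-j$ remain below a small fixed $X_0$,

$$U\le-cX^2-c(j_*-j)+Cw,\qquad |\epsilon pT|\le C(w+\lambda^5).$$

Equation (2.3) then gives

$$cX^2-Cw\le\frac{dw}{dX}\le C(X^2+w+j_*-j).$$

The lower bound implies $w\ge c(\lambda^3+X^3)$. The elapsed time $\int dX/(m\sqrt{2w})$ is therefore $O(\lambda^{-1/2})$. It follows that $j_*-j=O(\lambda^2)$ and $w=O(X^3+\lambda^2)$, so $X$ is the first of the three quantities to reach $X_0$.

As $\epsilon\to0$, $w(r)$ converges on this interval to the solution of $w'=U(r,w,j_*)$ with $w(r_*)=0$. This is the conservative plunge. Beyond $X_0$, the motion is a regular perturbation of it over a bounded time. The whole plunge thus lasts $O(\epsilon^{-1/5})$ and stays in a compact region.

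By Gronwall's inequality, an initial error grows by at most $\exp(C\epsilon^{-1/5})$. Measure $t$ and $\varphi$ from the $\omega$-LSO. The orbit started from the optimally truncated data (7.1) then agrees with the quasi-circular orbit to $O(e^{-c/\epsilon})$ down to $r_{\rm end}$. So does the restricted waveform $\omega^{2/3}\cos2\varphi$.

## VIII. Discussion

For analytic EOB dynamics with a nondegenerate LSO, the transition expansion is accurate to $e^{-c/\nu}$, and its factorial bound cannot in general be improved. For the BD system it also loses no information. Its coefficients use only derivatives of the Hamiltonian and forces at the LSO, yet their Borel sum is the orbit that came from infinite separation with no eccentricity. For another model in the class, the same conclusion follows from checking one condition on its complex circular orbits.

We have not evaluated the constants $K$, $\epsilon_0$ and $c$. For equal masses, we have therefore proved direct summation only on the sections $z\ge K$, which may lie well above the LSO. From there the orbit is continued by (2.1). Whether (5.2) converges at the equal-mass LSO itself remains open.

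Result 2 proves divergence for radial forces arbitrarily close to those of Ref. [1], but not for $f=0$ exactly. Finally, all our estimates concern the system (2.1). They do not bound its difference from general relativity, and they do not cover residual eccentricity, precession or the ringdown.
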